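\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{proposition}{\indent Proposition}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{remark}{\indent Remark}[section]

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\meas}{Meas}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of the averaging theorem\\ for quasi-periodic response solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
In this paper, we give a short and self-contained proof of the averaging theorem of Xing, Li and Ji. The theorem concerns real analytic systems $\dot x=\varepsilon f(\omega t,x,\varepsilon)$ with Diophantine $\omega$ and Lipschitz dependence on $\varepsilon$. It states that an equilibrium of the averaged system with nonzero, pairwise distinct eigenvalues gives rise to a response solution for all $\varepsilon$ in a Cantorian set of density one at the origin. The eigenvalues may be purely imaginary. Our proof repeats one affine change of variables, which includes a magnification of the phase space and is controlled by one inequality. Its first application performs the averaging, and the later ones form the KAM iteration.

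\section{Introduction and main results}

The averaging method, which goes back to Krylov and Bogolyubov \cite{KB}, describes a small time-dependent vector field by means of an autonomous one. Consider the system
\begin{equation}\label{sys1}
\dot x=\varepsilon f(\omega t,x,\varepsilon)
\end{equation}
together with the averaged system $\dot x=\varepsilon\overline{f_0}(x)$. Here $f_0(\theta,x)=f(\theta,x,0)$, and a bar denotes the mean over $\theta\in\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$. A solution of the form $x(t)=u(\omega t)$, with $u$ defined on $\mathbb T^d$, is called a response solution.

It is classical that near a hyperbolic equilibrium of the averaged system there is a response solution for every small $\varepsilon>0$; see Hale \cite[Chapter V]{Hale}. Purely imaginary eigenvalues produce small divisors, and some values of $\varepsilon$ must then be discarded. Xing, Li and Ji \cite{XLJ} showed that a response solution still exists for most $\varepsilon$ if the eigenvalues are nonzero and pairwise distinct. The purpose of this paper is to give a much simpler proof of their result.

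Let $U\subset\mathbb R^n$ be open, $x_0\in U$, and $f:\mathbb T^d\times U\times[0,\varepsilon_0)\to\mathbb R^n$. We assume that $f$ is a \emph{Lipschitz analytic family} near $x_0$. By this we mean that the maps $f(\cdot,\cdot,\varepsilon)$ extend to bounded holomorphic maps on a fixed complex neighborhood $\mathcal D$ of $\mathbb T^d\times\{x_0\}$, and are Lipschitz in $\varepsilon$ uniformly on $\mathcal D$. The frequency vector is Diophantine: for some $\gamma>0$ and $\tau>d-1$,
\begin{equation}\label{DC}
|\langle k,\omega\rangle|\ge\gamma|k|^{-\tau},\qquad k\in\mathbb Z^d\setminus\{0\},
\end{equation}
where $|k|$ is the $\ell^1$ norm. In particular, means over $\mathbb T^d$ coincide with time averages. We call $\mathcal E\subset(0,\infty)$ Cantorian if $\mathcal E\cup\{0\}$ is a Cantor set, that is, compact, perfect and nowhere dense.

The first result is Theorem 1.1 of \cite{XLJ}, with explicit rates added.

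\begin{theorem}\label{th1}
Let $\omega$ satisfy \eqref{DC}. Let $\overline{f_0}(x_0)=0$, and let the eigenvalues of $\partial_x\overline{f_0}(x_0)$ be nonzero and pairwise distinct. Then there are $0<\varepsilon_1<\varepsilon_0$, $C>0$ and a Cantorian set $\mathcal E\subset(0,\varepsilon_1)$ such that \eqref{sys1} has a real analytic response solution $x^*(t,\varepsilon)$ for every $\varepsilon\in\mathcal E$, and
\begin{align*}
\sup_{t\in\mathbb R}|x^*(t,\varepsilon)-x_0|&\le C\varepsilon^{1/2}\qquad(\varepsilon\in\mathcal E),\\
\meas\big((0,\varepsilon)\setminus\mathcal E\big)&\le C\varepsilon^{2}\qquad(0<\varepsilon\le\varepsilon_1).
\end{align*}
Thus $x^*$ tends uniformly to $x_0$, and the relative measure of $\mathcal E$ in $(0,\varepsilon)$ tends to $1$, as $\varepsilon\to0$.
\end{theorem}

The same argument applies to the system
\begin{equation}\label{sys2}
\dot x=\varepsilon^af(\omega t,x)+\varepsilon^bg(\omega t,x,\varepsilon),\qquad b>a>0,
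\end{equation}
where $f$ is real analytic and $g$ is a Lipschitz analytic family near $x_0$, defined for $\varepsilon\in(0,\varepsilon_0)$. This gives Theorem 1.2 of \cite{XLJ}.

\begin{theorem}\label{th2}
Let $\omega$ satisfy \eqref{DC}. Let $\overline f(x_0)=0$, and let the eigenvalues of $\partial_x\overline f(x_0)$ be nonzero and pairwise distinct. Then the assertions of Theorem \ref{th1} hold for \eqref{sys2}, with the two bounds replaced by $C\varepsilon^{\min\{a,b-a\}/2}$ and $C\varepsilon^{1+a}$, respectively.
\end{theorem}

\begin{remark}
In \cite{XLJ} the regularity assumptions are first stated on $\mathbb T^d\times U$, and are imposed on a fixed complex domain at the beginning of the proof \cite[Section 3.1]{XLJ}. We use the latter form throughout. If they are read on the real domain alone, with no uniformity in the analyticity, the statement is false, as the appendix shows. The Lipschitz continuity of $\partial_xf$, also assumed in \cite{XLJ}, follows from Cauchy's estimate.
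\end{remark}

Jorba and Sim\'o \cite{JS} constructed response solutions near an elliptic equilibrium by a KAM scheme, under a non-degeneracy condition on the dependence of the eigenvalues on the parameter. The proof in \cite{XLJ} changes the parameter, averages once, and then adapts that scheme. Each step consists of two transformations and is governed by sixteen estimates \cite[Lemmas 3.3 and 3.5]{XLJ}, which follow the constant, linear and nonlinear terms and their Lipschitz constants separately. The proof also relies on five lemmas from \cite{JS}.

Other methods are available for related problems. Gentile and Gallavotti \cite{GG} treated a Hamiltonian counterpart by resummation of perturbation series. Cheng, de la Llave and Wang \cite{CLW} used the contraction principle for degenerate systems whose leading linear part is hyperbolic. Alazard and Shao \cite{AS} obtained KAM theorems from fixed point theorems by paradifferential calculus, and Tong, Qin and Li \cite{TQL} followed this approach for resonant tori of Hamiltonian systems.

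Our proof is still an iteration of KAM type. Its brevity has three sources.
\begin{enumerate}
\item The nonlinear terms are counted as part of the perturbation $R$. Each change of variables magnifies the phase space by a factor $1/\eta$, which makes these terms smaller. The single inequality $\|R_+\|\le6\eta\|R\|$ then replaces the sixteen estimates, and geometric decay suffices. The changes of variables are contractions that shrink to the response solution, so no limit system has to be constructed.
\item This inequality requires the solution of the homological equations to be small, but not $R$ itself. It therefore also performs the averaging, and no preliminary normal form is needed.
\item The unperturbed linear part stays diagonal in one fixed basis, and all coefficients lie in a Banach algebra of Lipschitz functions. Hence we need neither perturbation theory of eigenvalues nor separate Lipschitz estimates.
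\end{enumerate}

Each device has precedents, and our contribution is their combination in Lemma \ref{step}. The homological equations and the type of non-resonance conditions are those of \cite{JS}; see also Moser \cite{Mo}. Making higher-order terms small by shrinking or rescaling the domain is familiar in Hamiltonian KAM theory; see P\"oschel \cite{P01} and Gallavotti \cite{Ga}. Linearly convergent schemes were developed by R\"ussmann \cite{Ru} and, in weighted Fourier norms, by P\"oschel \cite{P11}. Lipschitz norms in the parameter are used in \cite{P96}. From \cite{XLJ} we take the observation that the small factor in front of the vector field moves the eigenvalues, so that no non-degeneracy condition in $\varepsilon$ is required. No result of these papers is used in the proofs.

Section \ref{sec2} recalls an application to second-order systems. Theorem \ref{th2} is proved in Section \ref{sec3} and Theorem \ref{th1} in Section \ref{sec4}. The appendix contains the example mentioned above.

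\section{Applications}\label{sec2}

Consider the second-order system
\begin{equation}\label{sys3}
\ddot x=\varepsilon F(\omega t,x,\dot x,\varepsilon),\qquad 0\le\varepsilon<\varepsilon_0,
\end{equation}
where $F$ is a Lipschitz analytic family near $(x_0,0)$, and put $F_0(\theta,x)=F(\theta,x,0,0)$. The following statement and its reduction to Theorem \ref{th1} are from \cite[Section 2.1]{XLJ}.

\begin{theorem}
Let $\omega$ satisfy \eqref{DC}. Let $\overline{F_0}(x_0)=0$, and let the eigenvalues of $\partial_x\overline{F_0}(x_0)$ be nonzero and pairwise distinct. Then \eqref{sys3} has response solutions for $\varepsilon$ in a Cantorian set of density one at $0$, and they tend uniformly to $x_0$ as $\varepsilon\to0$.
\end{theorem}

\begin{proof}
With $\epsilon=\sqrt\varepsilon$, write \eqref{sys3} as $\dot x=\epsilon y$, $\dot y=\epsilon F(\omega t,x,\epsilon y,\epsilon^2)$. The averaged field $(y,\overline{F_0}(x))$ vanishes at $(x_0,0)$. Its eigenvalues there are $\pm\sqrt\lambda$, with $\lambda$ an eigenvalue of $\partial_x\overline{F_0}(x_0)$, so Theorem \ref{th1} applies. The excluded parameters in $(0,\varepsilon)$ have measure $\mathcal O(\varepsilon^{3/2})$.
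\end{proof}

The results of \cite{XLJ} on homogeneous systems and on higher-order averaging use Theorem \ref{th2} only through its statement, so the proof below serves for them as well.

\section{Proof of Theorem \ref{th2}}\label{sec3}

We work on one dyadic range of the parameter at a time, writing $\varepsilon^a=\delta\xi$ with $\delta$ fixed and $\xi\in[1,2]$. Both main theorems follow from the next proposition.

\begin{proposition}\label{prop}
Let $\omega$, $f$, $x_0$ be as in Theorem \ref{th2}, with $f$ holomorphic and bounded on a complex neighborhood $\mathcal D$ of $\mathbb T^d\times\{x_0\}$. There are $0<\beta_0\le1$ and $C>0$ with the following property. Let $0<\delta\le\beta\le\beta_0$, and let $G(\cdot,\cdot,\xi)$, $\xi\in[1,2]$, be real analytic maps, holomorphic on $\mathcal D$, such that
\begin{equation}\label{G}
|G(\theta,x,\xi)|\le\beta,\qquad |G(\theta,x,\xi)-G(\theta,x,\xi')|\le\beta|\xi-\xi'|\qquad\text{on }\mathcal D.
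\end{equation}
Then there is a Cantor set $E_*\subset(1,2)$ with $\meas([1,2]\setminus E_*)\le C\delta$ such that, for every $\xi\in E_*$, the system
\begin{equation}\label{block}
\dot x=\delta\xi\big(f(\omega t,x)+G(\omega t,x,\xi)\big)
\end{equation}
has a real analytic response solution with $\sup_t|x^*(t)-x_0|\le C\sqrt\beta$.
\end{proposition}

The proof occupies the next four subsections. The constants $C,C_1,C_2,C_3$ depend only on $\omega,\gamma,\tau,f,x_0$ and $\mathcal D$, and $C$ may change from line to line.

Let $A=\partial_x\overline f(x_0)$. Components of vectors and entries of matrices always refer to a fixed basis of $\mathbb C^n$ consisting of eigenvectors of $A$, and $|y|$ is the maximum norm in this basis. Thus $A$ is diagonal. The word \emph{real} keeps its original meaning: a map is real if it sends real arguments into $\mathbb R^n$. Let $\mu$ be the least distance between two of the $n+1$ numbers consisting of $0$ and the eigenvalues of $A$. The hypothesis on the eigenvalues says that $\mu>0$.

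\subsection{Fundamental averaging lemma}

For $E\subset[1,2]$ and $\varphi:E\to\mathbb C$, let $|\varphi|_E$ be the sum of $\sup_E|\varphi|$ and the Lipschitz constant of $\varphi$ on $E$. Then
\begin{equation}\label{lip}
|\varphi\psi|_E\le|\varphi|_E|\psi|_E,\qquad |1/\varphi|_E\le\frac{|\varphi|_E}{\inf_E|\varphi|^2}.
\end{equation}
For $s>0$ and a Fourier--Taylor series, put
\[
\Big\|\sum_{k\in\mathbb Z^d,\,\alpha\in\mathbb N^n}h_{k,\alpha}(\xi)e^{\sqrt{-1}\langle k,\theta\rangle}y^\alpha\Big\|_{s,E}=\sum_{k,\alpha}|h_{k,\alpha}|_E\,e^{s|k|}.
\]
The series of finite norm form a Banach algebra. The norm bounds the supremum over $\max_j|\mathrm{Im}\,\theta_j|\le s$, $|y|\le1$, $\xi\in E$, and it does not increase when $s$ or $E$ is made smaller.

The norm of a vector is the largest norm of its components. A matrix $S(\theta,\xi)$ is given the norm of the vector $Sy$, which is $\max_i\sum_j\|S_{ij}\|$. Omitting the subscripts, we have $\|SY\|\le\|S\|\,\|Y\|$. Substituting term by term, we also obtain
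\begin{equation}\label{comp}
\|H(\theta,Y)\|\le\|H\|\,\|Y\|^j
\end{equation}
whenever $\|Y\|\le1$ and all terms of $H$ have degree at least $j\ge0$ in $y$.

We usually suppress the argument $\xi$ and write $\partial_\omega=\langle\omega,\partial_\theta\rangle$. Consider a system
\begin{equation}\label{form}
\dot y=\delta\xi\big(\Lambda y+R(\omega t,y)\big),\qquad R=p(\theta)+B(\theta)y+H(\theta,y),
\end{equation}
where $\Lambda=\Lambda(\xi)$ is diagonal and $H$ contains the terms of degree at least two. Let $[R]=\overline p+\overline By$, and let $\Delta$ be the diagonal part of $\overline B$, so that $\|\Delta\|\le\|[R]\|\le\|R\|$. The homological equations for a vector $v(\theta)$ and a matrix $S(\theta)$ are
\begin{equation}\label{hom}
\partial_\omega v=\delta\xi(\Lambda v+p),\qquad
\partial_\omega S=\delta\xi(\Lambda S-S\Lambda+B-\Delta).
\end{equation}

\begin{lemma}\label{step}
Let $\|R\|<\infty$ and $0<\eta\le\frac14$. Suppose that $v,S$ solve \eqref{hom} and $\|v+Sy\|\le\eta^2$. Then the change of variables
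\[
y=\Phi(\omega t,z),\qquad \Phi(\theta,z)=v(\theta)+\eta\big(I+S(\theta)\big)z,
\]
transforms \eqref{form} into $\dot z=\delta\xi\big((\Lambda+\Delta)z+R_+(\omega t,z)\big)$, where
\[
\|\Phi\|\le2\eta,\qquad \|R_+\|\le6\eta\|R\|.
\]
\end{lemma}

\begin{proof}
We have $\|\Phi\|\le\eta+\eta^2\le2\eta$, and the Neumann series gives $\|(I+S)^{-1}\|\le(1-\eta^2)^{-1}$. By \eqref{hom},
\[
\Lambda\Phi+R(\theta,\Phi)-\frac{\partial_\omega\Phi}{\delta\xi}
=\eta(\Lambda+S\Lambda+\Delta)z+B(v+\eta Sz)+H(\theta,\Phi).
\]
The left-hand side equals $\eta(I+S)\dot z/(\delta\xi)$. Hence the new system has the stated form, with
\[
R_+=\eta^{-1}(I+S)^{-1}\big(B(v+\eta Sz)-\eta S\Delta z+H(\theta,\Phi)\big).
\]
The norms of $B$, $\Delta$ and $H$ are at most $\|R\|$. Using \eqref{comp} with $j=2$, we get
\[
\|R_+\|\le\frac{\eta^2+\eta^3+4\eta^2}{\eta(1-\eta^2)}\|R\|\le6\eta\|R\|.\qedhere
\]
\end{proof}

\subsection{The KAM iterations}

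Fix $\rho,r>0$ such that $\mathcal D$ contains the set $\max_j|\mathrm{Im}\,\theta_j|\le3\rho$, $|x-x_0|\le2r$, and the real points of this ball lie in $U$. Put
\[
\rho_m=(1+2^{-m})\rho,\qquad \tau_1=2\tau+d+1,\qquad Q=2^{2\tau_1+3}.
\]
For $\Lambda=\diag\{\lambda^{(1)},\dots,\lambda^{(n)}\}$ we set $\lambda^{(0)}=0$, so that all divisors take the form
\[
\chi_k^{ij}(\xi)=\sqrt{-1}\langle k,\omega\rangle-\delta\xi\big(\lambda^{(i)}(\xi)-\lambda^{(j)}(\xi)\big),\qquad 0\le i,j\le n.
\]
The non-resonance condition at step $m$ is
\begin{equation}\label{NR}
|\chi_k^{ij}(\xi)|\ge\gamma2^{-m-1}|k|^{-\tau_1},\qquad k\ne0,\quad 0\le i,j\le n.
\end{equation}
If $\|\Lambda-A\|\le\mu/8$ on $E$ and $i\ne j$, then
\begin{equation}\label{gap}
\lambda^{(i)}-\lambda^{(j)}=c+\varphi(\xi),\qquad c\text{ constant},\quad \mu\le|c|\le C,\quad |\varphi|_E\le\mu/4.
\end{equation}

\begin{lemma}\label{solve}
Suppose that $\|\Lambda-A\|\le\mu/8$ on $E$, that \eqref{NR} holds for all $\xi\in E$, and that $\|R\|_{\rho_m,E}<\infty$. Then \eqref{hom} has a unique solution for which $\overline S$ has zero diagonal, and
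\[
\|v+Sy\|_{\rho_{m+1},E}\le C_1\big(\|[R]\|_{\rho_m,E}+\delta Q^m\|R\|_{\rho_m,E}\big).
\]
If $\Lambda$ and $R$ are real, then so are $\Delta$, $v$ and $S$.
\end{lemma}

\begin{proof}
Put $W=v+Sy$ and $y_0=1$. For $1\le i\le n$ and $0\le j\le n$, let $W_k^{ij}$ and $R_k^{ij}$ be the coefficients of $e^{\sqrt{-1}\langle k,\theta\rangle}y_j$ in the $i$-th components of $W$ and $R$. For $k=0$ and $i=j$, the equation in \eqref{hom} holds by the choice of $\Delta$, and the normalization is $W_0^{ii}=0$. The remaining equations read
\[
W_k^{ij}=\frac{\delta\xi}{\chi_k^{ij}}\,R_k^{ij}.
\]
For $k=0$ the factor is $-1/(\lambda^{(i)}-\lambda^{(j)})$, whose norm is at most $C$ by \eqref{lip} and \eqref{gap}. For $k\ne0$ we have $|\chi_k^{ij}|_E\le C|k|$. Since $\rho_m-\rho_{m+1}=2^{-m-1}\rho$, it follows from \eqref{lip} and \eqref{NR} that
\[
\Big|\frac{\delta\xi}{\chi_k^{ij}}\Big|_Ee^{-(\rho_m-\rho_{m+1})|k|}
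\le C\delta4^m|k|^{2\tau_1+1}e^{-2^{-m-1}\rho|k|}\le C\delta Q^m.
\]
Summing over $k$ and $j$ gives the estimate.

Complex conjugation permutes the eigenlines of the real matrix $A$, so it commutes with taking the diagonal part of a matrix. Thus, if $\Lambda$ and $R$ are real, then $\Delta$ is real and the conjugate of $(v,S)$ is again a normalized solution. By uniqueness, $v$ and $S$ are real.
\end{proof}

We now set up the iteration. The substitution $x=x_0+ry$ puts \eqref{block} in the form \eqref{form}, with
\[
\Lambda_0=A,\qquad R_0=r^{-1}(f+G)(\theta,x_0+ry)-Ay,\qquad E_0=[1,2].
\]
Given $\Lambda_m$ and $R_m$ on $E_m$, let $E_{m+1}$ be the set of $\xi\in E_m$ that satisfy \eqref{NR} for $\Lambda=\Lambda_m$. Write $\|\cdot\|_m=\|\cdot\|_{\rho_m,E_m}$. Lemma \ref{solve} gives $W_m=v_m+S_my$ on $E_{m+1}$. Lemma \ref{step}, applied in the norm $\|\cdot\|_{m+1}$ with $\eta=\eta_m$, then gives $\Phi_m$, $\Lambda_{m+1}=\Lambda_m+\Delta_m$ and $R_{m+1}$. All these objects are real. The step is legitimate provided that
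\begin{equation}\label{cond}
\|\Lambda_m-A\|_m\le\mu/8,\qquad \|W_m\|_{m+1}\le\eta_m^2,\qquad \eta_m\le1/4.
\end{equation}
We choose the numbers $\eta_m$ and verify \eqref{cond} for small $\beta_0$.

\emph{The step $m=0$.} Cauchy's estimate, applied to $R_0$ and to its difference quotients in $\xi$, bounds the norm $|\cdot|_{E_0}$ of its coefficients by $Ce^{-3\rho|k|}2^{-|\alpha|}$. Since $\overline f(x_0)=0$ and $\partial_x\overline f(x_0)=A$, only $G$ contributes to $[R_0]$. Therefore
\[
\|R_0\|_0\le C,\qquad \|[R_0]\|_0\le C\beta.
\]
Although $R_0$ is not small, Lemma \ref{solve} and $\delta\le\beta$ give $\|W_0\|_1\le C_2\beta$. Thus \eqref{cond} holds with $\eta_0=\sqrt{C_2\beta}$ when $\beta_0$ is small. By Lemma \ref{step} and $\|\Delta_0\|_0\le C\beta$,
\[
\|R_1\|_1\le\sigma,\qquad \|\Lambda_1-A\|_1\le\sigma,\qquad\text{where }\sigma=C_3\sqrt\beta.
\]
This is the averaging step.

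\emph{The steps $m\ge1$.} Take the constant value $\eta_m=1/(12Q)$. We claim that
\begin{equation}\label{decay}
\|R_m\|_m\le(2Q)^{1-m}\sigma,\qquad m\ge1.
\end{equation}
Suppose that this holds up to the index $m$. Then
\[
\|\Lambda_m-A\|_m\le\sigma+\sum_{j=1}^{m-1}\|R_j\|_j\le3\sigma,
\]
which is at most $\mu/8$ for small $\beta_0$. Lemma \ref{solve} now yields
\begin{equation}\label{W}
\|W_m\|_{m+1}\le2C_1Q^m\|R_m\|_m\le4C_1Q\,2^{-m}\sigma.
\end{equation}
Hence \eqref{cond} holds under a smallness condition on $\beta_0$ that does not depend on $m$. Lemma \ref{step} gives $\|R_{m+1}\|_{m+1}\le\|R_m\|_m/(2Q)$, which completes the induction.

\subsection{Convergence of the iterative process}

Let $E_\infty=\bigcap_mE_m$, and use the norm $\|\cdot\|_{\rho,E_\infty}$. The composition of the changes of variables is affine in $z$:
\[
\Psi_m=\Phi_0\circ\cdots\circ\Phi_{m-1}=u_m(\theta)+P_m(\theta)z.
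\]
Since $\|\Phi_j\|\le2\eta_j\le\frac12$, we have $\|P_m\|\le2^{-m}$ and
\[
\|u_{m+1}-u_m\|=\|P_mv_m\|\le2^{-m}.
\]
Moreover, $\|u_m\|\le\|\Phi_0\|\le2\eta_0$ by \eqref{comp} with $j=0$. Thus $u_m$ converges, uniformly on the strip of width $\rho$, to a real analytic function $u$ with $\|u\|\le2\eta_0$.

The map $\Psi_m$ transforms the initial system into the $m$-th one, that is,
\begin{equation}\label{conj}
\partial_\omega\Psi_m+\delta\xi P_m\big(\Lambda_mz+R_m(\theta,z)\big)=\delta\xi\big(A\Psi_m+R_0(\theta,\Psi_m)\big).
\end{equation}
Put $z=0$ and let $m\to\infty$. The term $P_mR_m(\theta,0)$ tends to zero by \eqref{decay}, and $\partial_\omega u_m\to\partial_\omega u$ on $\mathbb T^d$ by Cauchy's estimate. We obtain
\[
\partial_\omega u=\delta\xi\big(Au+R_0(\theta,u)\big).
\]
Therefore, for every $\xi\in E_\infty$, the function $x^*(t)=x_0+ru(\omega t)$ is a response solution of \eqref{block}, and $|x^*(t)-x_0|\le C\sqrt\beta$.

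\begin{remark}
As in \cite{JS,XLJ}, the linearized equation along $x^*$ is reducible. By \eqref{W}, the products $(I+S_0)\cdots(I+S_{m-1})=P_m/(\eta_0\cdots\eta_{m-1})$ converge to an invertible matrix. Differentiating \eqref{conj} at $z=0$ and passing to the limit shows that this matrix conjugates the linearized equation to $\dot z=\delta\xi(\lim_m\Lambda_m)z$.
\end{remark}

\subsection{Measure estimates on the parameter set}

Fix $m$, $k\ne0$ and $i,j$. Let $\mathcal R$ be the set of $\xi\in E_m$ at which the corresponding inequality in \eqref{NR} fails for $\Lambda=\Lambda_m$, and suppose that $\mathcal R$ is not empty. The right-hand side of \eqref{NR} is at most $\frac\gamma2|k|^{-\tau}$. So \eqref{DC} gives, for $\xi\in\mathcal R$,
\[
\tfrac\gamma2|k|^{-\tau}\le\delta\xi|\lambda^{(i)}-\lambda^{(j)}|\le C\delta.
\]
Hence $i\ne j$ and $|k|^{-2\tau}\le C\delta^2$. By the choice of $\tau_1$,
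\[
|\chi_k^{ij}(\xi)|\le C\delta^22^{-m}|k|^{-d-1},\qquad\xi\in\mathcal R.
\]
On the other hand, the function $\xi\varphi(\xi)$, with $\varphi$ as in \eqref{gap}, has Lipschitz constant at most $2|\varphi|_{E_m}\le\mu/2$. Since $|c|\ge\mu$,
\[
|\chi_k^{ij}(\xi)-\chi_k^{ij}(\xi')|\ge\tfrac12\mu\delta|\xi-\xi'|,\qquad\xi,\xi'\in E_m.
\]
The last two estimates show that $\mathcal R$ has diameter at most $C\delta2^{-m}|k|^{-d-1}$. Summing over $m,k,i,j$, we find
\[
\meas([1,2]\setminus E_\infty)\le C\delta.
\]

The sets $E_m$, and hence $E_\infty$, are compact because the divisors are continuous in $\xi$. Remove from $E_\infty$ an open set of measure at most $\delta$ that contains the rationals. By the Cantor--Bendixson theorem, what remains is the union of a perfect set $E_*$ and a countable set. For small $\beta_0$ the set $E_*\subset(1,2)$ is nonempty, and it is the required Cantor set. This proves Proposition \ref{prop}.

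\subsection{Proof of Theorem \ref{th2}}\label{glue}

\begin{proof}[Proof of Theorem \ref{th2}]
Shrink $\mathcal D$ so that $f$ is also holomorphic and bounded on it. For a large integer $l$, put $\delta=2^{-l}$ and $\varepsilon=(\delta\xi)^{1/a}$, $\xi\in[1,2]$. Then \eqref{sys2} is the system \eqref{block} with $G=\varepsilon^{b-a}g(\theta,x,\varepsilon)$. The family $g$ is uniformly bounded and Lipschitz on $\mathcal D$, and $d\varepsilon/d\xi\le\varepsilon/a$. Hence \eqref{G} holds with
\[
\beta=K\delta^{\min\{1,(b-a)/a\}},
\]
where $K\ge1$ does not depend on $l$. For all $l\ge l_0$, with $l_0$ large, Proposition \ref{prop} provides a Cantor set $E_*^{(l)}$. Define
\[
\varepsilon_1=2^{(1-l_0)/a},\qquad
\mathcal E=\bigcup_{l\ge l_0}\big\{(2^{-l}\xi)^{1/a}:\ \xi\in E_*^{(l)}\big\}.
\]
This set is Cantorian. For $\varepsilon\in\mathcal E$ we have a response solution with
\[
\sup_t|x^*(t,\varepsilon)-x_0|\le C\sqrt\beta=\mathcal O\big(\varepsilon^{\min\{a,b-a\}/2}\big).
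\]
The parameters excluded from the $l$-th range have measure $\mathcal O(2^{-l(1+1/a)})$, and this range meets $(0,\varepsilon)$ only if $2^{-l}<\varepsilon^a$. Summing the geometric series gives $\meas((0,\varepsilon)\setminus\mathcal E)=\mathcal O(\varepsilon^{1+a})$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec4}

\begin{proof}
Put $\delta=2^{-l}$ and $\varepsilon=\delta\xi$. Then \eqref{sys1} is the system \eqref{block}, with $f_0$ in place of $f$ and
\[
G(\theta,x,\xi)=f(\theta,x,\delta\xi)-f_0(\theta,x).
\]
If $L$ is the Lipschitz constant of $f$ on $\mathcal D$, then \eqref{G} holds with $\beta=\max\{1,2L\}\delta$. Apply Proposition \ref{prop} for each large $l$, and assemble the sets $E_*^{(l)}$ as in Section \ref{glue} with $a=1$. The resulting bounds are $\mathcal O(\varepsilon^{1/2})$ and $\mathcal O(\varepsilon^2)$.
\end{proof}

\appendix
\section{Appendix}

The following example, which is not used in the proofs, shows that Theorem \ref{th1} fails if $f$ is only assumed to be real analytic for each $\varepsilon$, with $f$ and $\partial_xf$ Lipschitz in $\varepsilon$ on the real domain. It uses the Rudin--Shapiro polynomials \cite{Rudin}: if $N$ is a power of $2$, there are signs $s_j=\pm1$ such that $|\sum_{j=1}^Ns_j\zeta^j|\le\sqrt{2N}$ for $|\zeta|=1$.

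Let $\omega\in\mathbb R^2$ satisfy \eqref{DC}, and let $U$ be the unit disc in $\mathbb C=\mathbb R^2$. For each $\delta=2^{-l}$, $l\ge1$, choose $k\in\mathbb Z^2$ with $0<\nu=\langle k,\omega\rangle\le\delta^3/256$, and a power $N$ of $2$ with $2\delta\le N\nu<4\delta$. Then $N\ge512\delta^{-2}$. Set $q(\theta,0)=0$ and
\[
q(\theta,\varepsilon)=\frac{\dist(\varepsilon,\{\delta,2\delta\})}{\sqrt{2N}}\sum_{j=1}^Ns_je^{\sqrt{-1}j\langle k,\theta\rangle},\qquad\delta\le\varepsilon\le2\delta.
\]
This is a trigonometric polynomial for each $\varepsilon$, and it is $1$-Lipschitz in $\varepsilon$ for real $\theta$. Consider
\[
\dot x=\varepsilon\big(\sqrt{-1}\,x+q(\omega t,\varepsilon)\big).
\]
The averaged field $\overline{f_0}(x)=\sqrt{-1}\,x$ vanishes at $0$, with eigenvalues $\pm\sqrt{-1}$.

Let $\varepsilon\in[5\delta/4,7\delta/4]$, and choose $1\le j\le N$ with $|j\nu-\varepsilon|\le\nu$. Suppose that a solution stays in $U$ for all time. Multiplying the equation by $e^{-\sqrt{-1}j\nu t}$ and taking time averages, we obtain
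\[
\frac{\delta^2}{4\sqrt{2N}}\le|j\nu-\varepsilon|<\frac{4\delta}{N}.
\]
This means $N<512\delta^{-2}$, a contradiction. Hence there is no response solution in $U$ on the middle half of any of these dyadic intervals.

\end{document}
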